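\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\dd}{\mathbf d}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ld}{\mathbf{Ld}}
\newcommand{\Df}{\mathbf{D4}}
\newcommand{\DG}{\mathbf{D4G_1}}
\newcommand{\DP}{\mathbf{D4P}}
\newcommand{\DPN}{\mathbf{D4PN}}
\newcommand{\Di}{\Diamond}
\newcommand{\oB}{\overline{\square}}
\newcommand{\oD}{\overline{\Diamond}}
\newcommand{\oR}{\overline{R}}
\newcommand{\sbq}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

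\title{Derivational modal logics of weak topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the modal logic of the derived set operation for every Hilbert space of dimension at least $2$ with the weak topology, and more generally for every such reflexive Banach space. In the separable case it is $\DG$, the logic of the plane. This answers the part of a problem of Shehtman (1990) that concerns the weak topology of $\ell_2$. All nonseparable reflexive spaces share a strictly stronger logic. We axiomatize it and prove that it is decidable and has the finite model property, but no finite axiomatization. We also characterize the weak topologies with the logic $\DG$ and find the logics of all weak$^*$ separable duals of Banach spaces.
\end{abstract}

\section{Introduction}

McKinsey and Tarski \cite{MT} proposed two readings of the modal diamond in a topological space: the closure and the derived set. Under the first reading all dense-in-themselves metric spaces have the same logic. The second reading leads to \emph{derivational logics}, or \emph{d-logics}, and these depend on the space. Shehtman \cite{Sh90} proved that the d-logic of $\QQ$ is $\Df$, and that the d-logic of $\RR^n$ for finite $n\ge2$ is $\DG$. The additional axiom $G_1$ says that a point does not locally cut the space. The real line has an intermediate logic $\mathbf{D4G_2}$ \cite{Sh00,LB}. Kudinov and Shehtman \cite{KS} simplified the proof for $\RR^n$ and extended it to a language with the difference modality.

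Problem 2 in \cite{Sh90} asks if the theorem on $\RR^n$ survives in infinite dimension, and in particular if it holds for $\ell_2$ with the weak or with the strong topology. For the strong topology the answer was given by Goldblatt and Hodkinson \cite{GH}: every dense-in-itself metric space validating $G_1$ has the d-logic $\DG$. This theorem does not apply to the weak topology, which is not even first countable. Nonmetrizable spaces have been studied in this semantics, for example the class of Stone spaces \cite{BEG10}, but to our knowledge the question on the weak topology has remained open.

We answer it for Hilbert spaces of arbitrary dimension. If $E$ is a reflexive Banach space with the weak topology and $\dim E\ge2$, then its d-logic is
\[
\Ld(E)=\begin{cases}\DG&\text{if $E$ is separable,}\\ \DPN&\text{otherwise.}\end{cases}
\]
Here $\DPN$ is the stronger of two new logics, which are given by explicit infinite lists of axioms and satisfy $\DG\subsetneq\DP\subsetneq\DPN$. So Shehtman's theorem holds for $\ell_2$, but fails for all larger Hilbert spaces. For an arbitrary weak topology in dimension at least $2$ we show that it holds exactly when some countable union of discrete zero-sets is dense. The logic $\DP$ belongs to $\RR^{\omega_1}$ and to the weak$^*$ separable duals of nonseparable Banach spaces. As a by-product we obtain a formula whose validity in $\ell_\infty(\omega_2)$ with the weak$^*$ topology is equivalent to the continuum hypothesis.

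The paper is arranged as follows. Section 2 collects definitions and the results we cite. In section 3 we map products $\RR^2\times Y$ onto finite frames and solve the problem for $\ell_2$. We join maps along maximal clusters, as in the Glueing lemma of \cite{KS}, but the balls used in metric proofs are replaced by strips pinched along zero-sets. Section 4 introduces $\DP$ and $\DPN$ and provides them with finite countermodels. Section 5 transfers these countermodels to vector spaces. Section 6 proves soundness; its main tool is a Cantor--Bendixson type estimate for weakly compact sets. The main theorems are assembled in section 7, and section 8 lists some remaining questions.

\section{Basic notions}

All topological spaces are Tychonoff, and all vector spaces are real. The closure of a set $A$ is denoted by $\cl A$ and the set of its limit points by $\dd A$. Recall that $\dd A$ is closed, $\dd\cl A=\dd A$, the set $A-\dd A$ is discrete, and $\dd A=\emp$ iff $A$ is closed and discrete. A \emph{zero-set} is the set of zeros of a continuous real function; its complement is a \emph{cozero set}.

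Formulas are built from variables by Boolean connectives and $\square$. We write $\Di\vp:=\neg\square\neg\vp$, $\oB\vp:=\vp\wedge\square\vp$, $\oD\vp:=\vp\vee\Di\vp$. All logics are normal; for the standard background see \cite{CZ}. Put
\begin{gather*}
\Df:=\mathbf K+(\square p\to\square\square p)+\Di\top,\\
G_1:=\square(\oB p\vee\oB\neg p)\to\square p\vee\square\neg p,\qquad \DG:=\Df+G_1 .
\end{gather*}
A valuation in a space $X$ assigns arbitrary subsets of $X$ to the variables. It determines the truth sets $|\vp|$, with $|\Di\vp|=\dd|\vp|$. Thus $\oD$ is the closure and $\oB$ is the interior. The \emph{d-logic} $\Ld(X)$ consists of the formulas with $|\vp|=X$ under all valuations. It contains $\Df$ if $X$ has no isolated points.

A \emph{frame} $F=(W,R)$ is always transitive, and $\mathbf L(F)$ is its logic. The reflexive closure of $R$ is $\oR$. The \emph{cone} $F^w$ is the restriction of $F$ to $\oR(w)$, and $w$ is a \emph{root} if $F^w=F$. We write $v\sim w$ if $v\oR w\oR v$. The classes of $\sim$ are \emph{clusters}; an irreflexive singleton is a \emph{degenerate} cluster. A subset of $W$ is \emph{connected} if it is connected as a graph under $R\cup R^{-1}$. By a \emph{$G_1$-frame} we mean a finite serial frame in which $R(w)$ is connected for every irreflexive $w$. Its maximal clusters are non-degenerate.

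\begin{theorem}[\cite{Sh90}; see also {\cite[sections 9, 10]{KS}}]\label{fmpG}
$\DG$ is the logic of the class of rooted $G_1$-frames.
\end{theorem}

\begin{defi}
A map $f$ from a space $X$ to a finite frame $(W,R)$ is a \emph{d-morphism} if $\dd f^{-1}(w)=f^{-1}(R^{-1}(w))$ for all $w\in W$. Equivalently, every $x\in X$ satisfies two conditions:

(forth) $f$ maps some punctured neighbourhood of $x$ into $R(f(x))$;

(back) $x\in\dd f^{-1}(w)$ for every $w\in R(f(x))$.
\end{defi}

These conditions are local. They are preserved when $f$ is composed with a p-morphism of frames or with the inclusion of a generated subframe. The preimage of a downward closed set under a d-morphism is closed.

\begin{lem}[\cite{Sh90,BEG05}]\label{dmor}
If there is a d-morphism from $X$ onto $F$, then $\Ld(X)\sbq\mathbf L(F)$.
\end{lem}

The next fact is a special case of the representation theorem in \cite{GH}.

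\begin{lem}\label{line}
Every finite rooted reflexive frame is a d-morphic image of $\RR$.
\end{lem}

A \emph{weak space} is a locally convex space whose topology is generated by its continuous linear functionals. Examples are the powers $\RR^I$, Banach spaces with the weak topology and their duals with the weak$^*$ topology. A weak space of dimension at least $k<\omega$ is isomorphic to $\RR^k\times Y$ for a closed subspace $Y$. Reflexive spaces are weakly $\sigma$-compact, and duals are weak$^*$ $\sigma$-compact.

Every reflexive Banach space $E$ has a \emph{Markushevich basis} \cite{AL,HMVZ}. This is a biorthogonal system $(e_\xi,e^*_\xi)_{\xi\in\Gamma}$ such that the span of the $e_\xi$ is dense and the $e^*_\xi$ separate points. We assume that $\|e_\xi\|=1$. By reflexivity the span of the $e_\xi^*$ is norm dense in $E^*$. Approximating by finite linear combinations we obtain:

\smallskip
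(M1) for every $x\in E$ the set $\{\xi\mid e^*_\xi(x)\ne0\}$ is countable;

(M2) for all $x^*\in E^*$ and $\ve>0$ the set $\{\xi\mid |x^*(e_\xi)|>\ve\}$ is finite.

\smallskip\noindent
If $E$ is infinite-dimensional, its norm density equals $|\Gamma|$.

\section{Strips; $\DG$ as the d-logic of $\ell_2$}

In this section we prove completeness of $\DG$ for a wide class of products $\RR^2\times Y$. No metric on $Y$ is needed.

\begin{defi}
A space is \emph{z-separable} if it has a dense subset that is a countable union of discrete zero-sets.
\end{defi}

In particular, a separable space whose points are zero-sets is z-separable.

\begin{lem}\label{soundG}
For every nonempty space $Y$ we have $\DG\sbq\Ld(\RR^2\times Y)$. If $\RR^2\times Y$ is z-separable, then so is $Y$.
\end{lem}

\begin{proof}
Suppose the premise of $G_1$ holds at $(x,y)$. Then for an open disc $J\ni x$ and an open $V\ni y$, the set $(J\times V)-\{(x,y)\}$ is covered by the disjoint open sets $|\oB p|$ and $|\oB\neg p|$. One of them, say $O$, contains the connected set $(J-\{x\})\times\{y\}$. Take $x'\in J-\{x\}$ and shrink $V$ so that $\{x'\}\times V\sbq O$. Then $O$ contains $J\times\{y'\}$ for all $y'\in V-\{y\}$, by connectedness. So the conclusion of $G_1$ holds at $(x,y)$.

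Next, let $D=\rho^{-1}(0)$ be a discrete zero-set in $\RR^2\times Y$ and let $J$ be a closed disc. The projection of $D\cap(J\times Y)$ to $Y$ is the zero-set of the continuous function $y\mapsto\min_{x\in J}|\rho(x,y)|$. All its subsets are closed, because the projection $J\times Y\to Y$ is a closed map. Hence it is discrete. Since countably many discs cover $\RR^2$, the second claim follows.
\end{proof}

Until Theorem \ref{product} we fix a nonempty z-separable space $Y$.

\begin{defi}
Let $V\sbq\RR\times Y$ be open. A \emph{marker} in $V$ is a set $M=V\cap(L\times D)$, where $L\sbq\RR$ is countable and compact, $D\sbq Y$ is a discrete zero-set, and $V\cap(\dd L\times D)=\emp$.
\end{defi}

Since $\dd(L\times D)=\dd L\times D$, a marker is a discrete zero-set of $V$.

\begin{lem}\label{marker}
(1) There are markers $M_0\sbq M_1\sbq\dots$ in $V$ whose union is dense in $V$.

(2) For every marker $M$ in $V$ there is a marker $M'$ in $V-M$ with $M\sbq\cl M'$.
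\end{lem}

\begin{proof}
(1) Finite unions of discrete zero-sets are discrete zero-sets. So there are such sets $D_0\sbq D_1\sbq\dots$ with a dense union in $Y$. Put $M_n:=V\cap(L_n\times D_n)$, where the finite sets $L_n$ increase to $\QQ$.

(2) Let $M=V\cap(L\times D)$; we may assume $L\ne\emp$. For each $n\ge1$ add to $L$ a finite subset of $\RR-L$ at Hausdorff distance less than $1/n$ from $L$. We obtain a countable compact set $L'$ with $\dd L'=L\sbq\cl(L'-L)$. Put $M':=(V-M)\cap(L'\times D)$.
\end{proof}

\begin{defi}
Let $C,C'$ be maximal clusters of a $G_1$-frame $F$. A \emph{$(C,C')$-strip over $V$} is a d-morphism $f:\RR\times V\to F$ such that, for some $a>0$,
\[
f(t,z)\in C\ \text{ if }t\le-a,\qquad f(t,z)\in C'\ \text{ if }t\ge a.
\]
It \emph{covers} a set $M\sbq V$ if, for every $w\in F$, the closure of the projection of $f^{-1}(w)$ to $V$ contains $M$.
\end{defi}

By an increasing homeomorphism of the first coordinate, a strip can be placed on $J\times V$ for any open interval $J$.

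\begin{propo}\label{strip}
Let $C,C'$ be maximal clusters of a connected $G_1$-frame $F=(W,R)$. For every open $V\sbq\RR\times Y$ and every marker $M$ in $V$ there is a $(C,C')$-strip over $V$ covering $M$.
\end{propo}

\begin{proof}
We use induction on $|W|$, for all $C,C',V,M$ at once. There are four cases.

\medskip
\textbf{(a)} $F$ is a cluster. Partition $\RR$ into dense sets $A_w$, $w\in W$, and send $A_w\times V$ to $w$.

\medskip
\textbf{(b)} $F$ has no root. Take an $(R\cup R^{-1})$-path $w_1,\dots,w_k$ from $C$ to $C'$ visiting all points. For $0<i<k$ the cones $F^{w_i}$ and $F^{w_{i+1}}$ have a common maximal cluster $C_i$. Put $C_0:=C$, $C_k:=C'$. The cones are smaller than $F$, so on $(i-1,i)\times V$ we can place a $(C_{i-1},C_i)$-strip for $F^{w_i}$ covering $M$. For $0<i<k$ send $\{i\}\times V$ to a point of $C_i$.

The resulting map $f$ sends some band $(i-\ve,i+\ve)\times V$ into $C_i$. Every point of this band outside $\{i\}\times V$ belongs to $\dd f^{-1}(c)$ for all $c\in C_i$. Derived sets are closed, so the same holds on $\{i\}\times V$. Thus $f$ is a d-morphism, and it is the required strip, placed on $(0,k)\times V$.

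\medskip
\textbf{(c)} $F$ has a non-degenerate root cluster $C_0\ne W$. Partition the Cantor set $K\sbq[0,1]$ into dense subsets $K_c$, $c\in C_0$, and send $K_c\times V$ to $c$. Let $J_0,J_1,\dots$ be the bounded components of $\RR-K$. Choose $u_n\in W-C_0$ so that, for each $u\in W-C_0$, every open set meeting $K$ contains infinitely many $J_n$ with $u_n=u$. For instance, label the generations of removed intervals cyclically. On $J_n\times V$ place a strip for $F^{u_n}$ covering the marker $M_n$ from Lemma \ref{marker}(1). Map $(-\infty,0)\times V$ to $C$ and $(1,\infty)\times V$ to $C'$ as in (a).

Only the points of $K\times V$ need checking, and (forth) is trivial there. For $c\in C_0$ condition (back) follows from $\dd K_c=K$. Let $u\in W-C_0$, and let $I\times U\sbq\RR\times V$ be an open box meeting $K\times V$. For some large $n$ we have $J_n\sbq I$, $u_n=u$ and $U\cap M_n\ne\emp$. Then $f$ takes the value $u$ on $J_n\times U$. So $K\times V\sbq\dd f^{-1}(w)$ for all $w\in W$. This proves (back), and also shows that $f$ covers $V$.

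\medskip
\textbf{(d)} $F$ has an irreflexive root $r$. Then $R(r)=W-\{r\}$ is a connected $G_1$-frame containing $C$ and $C'$. Take $M'$ from Lemma \ref{marker}(2), and a $(C,C')$-strip $g$ for $R(r)$ over $V-M$ covering $M'$, with the constant $a$. Let $\rho:V\to[0,1]$ be continuous with $\rho^{-1}(0)=M$. Fix $c\in C$, $c'\in C'$ and put
\[
f(t,z):=\begin{cases}
g(t/\rho(z),z)&\text{if }z\notin M,\\
c&\text{if }z\in M,\ t<0,\\
r&\text{if }z\in M,\ t=0,\\
c'&\text{if }z\in M,\ t>0.
\end{cases}
\]
On the open set $\RR\times(V-M)$ the map $f$ is the composition of $g$ with a homeomorphism, so it is a d-morphism there.

Let $z\in M$ and $t>0$. The open set $\{(t',z')\mid t'>a\rho(z')\}$ contains $(t,z)$ and is mapped into $C'$. This gives (forth). Since $V-M$ is dense in $V$, (back) follows as in (b). The case $t<0$ is symmetric.

At $(0,z)$ condition (forth) holds because $M$ is discrete. Let us check (back) for $w\ne r$. If $w\in C\cup C'$, the closed set $\dd f^{-1}(w)$ contains one of the open rays of $\RR\times\{z\}$ ending at $(0,z)$, hence it contains $(0,z)$. Otherwise $g^{-1}(w)\sbq(-a,a)\times(V-M)$. Since $z\in\cl M'$, every neighbourhood of $z$ contains a point $z'$ with $g(t',z')=w$ for some $|t'|<a$. Then $f(t'\rho(z'),z')=w$. As $\rho$ is continuous and $\rho(z)=0$, we obtain $(0,z)\in\dd f^{-1}(w)$.

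So $f$ is a strip with the same constant $a$. It covers $M$, since $\{0\}\times M$ lies in the closure of every fibre.
\end{proof}

\begin{theorem}\label{product}
If $Y$ is a nonempty z-separable space, then $\Ld(\RR^2\times Y)=\DG$.
\end{theorem}

\begin{proof}
A strip over $V=\RR\times Y$ covering a nonempty marker is surjective. So every rooted $G_1$-frame is a d-morphic image of $\RR^2\times Y$. Now apply Theorem \ref{fmpG} and Lemmas \ref{dmor} and \ref{soundG}.
\end{proof}

\begin{coro}\label{l2}
Every z-separable locally convex space of dimension at least $2$ has the d-logic $\DG$. This applies to $\ell_2$, and to every separable normed space of dimension at least $2$, with the weak topology.
\end{coro}

\begin{proof}
Such a space has the form $\RR^2\times Y$, and $Y$ is z-separable by Lemma \ref{soundG}. In a separable normed space countably many functionals separate points, so points are weak zero-sets.
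\end{proof}

\section{The logics $\DP$ and $\DPN$ and their finite frames}

In a large weak space, a set obtained from closures of open sets depends on only countably many coordinates. Such a set cannot have isolated points, and more generally it cannot be small anywhere. The following axioms express these two facts.

\begin{defi}\label{axioms}
The \emph{solid} formulas form the least set that contains $\bot$ and $\top$, is closed under $\wedge$ and $\vee$, and together with $\alpha$ contains
\[
\oD(\alpha\wedge\oB\vp)\quad\text{for every formula }\vp.
\]
The \emph{negligible} formulas form the least set that contains $\bot$ and all formulas $\vp\wedge\neg\Di\vp$, is closed under $\vee$, and together with $\delta$ contains
\[
\Di(\vp\wedge\neg\alpha)\wedge\square(\Di\vp\wedge\neg\alpha\to\delta)\quad\text{for every }\vp\text{ and every solid }\alpha .
\]
Put
\begin{align*}
\DP&:=\Df+\{\alpha\to\Di\alpha\mid\alpha\text{ is solid}\},\\
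\DPN&:=\Df+\{\alpha\to\Di(\alpha\wedge\neg\delta)\mid\alpha\text{ is solid},\ \delta\text{ is negligible}\}.
\end{align*}
\end{defi}

Taking $\delta=\bot$ we see that $\DP\sbq\DPN$. By induction, $\Df\vdash\Di\alpha\to\alpha$ for every solid $\alpha$.

Call a map $g:W\to W$ \emph{monotone} if $vRw$ implies $g(v)Rg(w)$.

\begin{defi}
A \emph{P-frame} is a finite frame with a root $r$ and a monotone map $s$ such that
\[
wRs(w)\ \text{ for all }w,\qquad ss=s,\qquad s(r)=r.
\]
A \emph{PN-frame} is a P-frame with a further monotone map $b$ such that
\[
b(w)Rw\ \text{ for all }w,\qquad bb=b,\qquad bs=sb=s.
\]
\end{defi}

All values of $s$ and $b$ are reflexive points.

Let $\Lambda$ be $\DP$ or $\DPN$, and let $(W,R)$ be its canonical frame. For $x\in W$ let $T(x)$ be the set of solid formulas in $x$. Then $xRy$ implies $T(y)\sbq T(x)$. If $\Lambda=\DP$, put $B:=W$. If $\Lambda=\DPN$, let $B$ be the set of points containing no negligible formula. In the latter case all points of $B$ are reflexive, since they contain no formula $\vp\wedge\neg\Di\vp$. The first part of the next lemma uses maximal points in the manner of \cite{Fine}.

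\begin{lem}\label{canon}
(1) There is a monotone map $s:W\to B$ such that $xRs(x)$, $ss=s$, and $s(x)$ depends only on $T(x)$.

(2) If $\Lambda=\DPN$, $v\in B$ and $vRw$, then there is $u\in B$ with $vRuRw$ and $s(u)=s(w)$.
\end{lem}

\begin{proof}
(1) Put $K:=\{z\mid T(x)\sbq z\}$; note that $x\in K$. Every nonempty $\oR$-chain in $K$ has an upper bound in $K$, because $T(x)$ is consistent with the set of formulas $\oB\psi$ belonging to members of the chain. So $K$ has an $\oR$-maximal point $m$.

Let $z\in K$. If $\alpha\in T(x)$ and $\oB\psi\in m$, the solid formula $\oD(\alpha\wedge\oB\psi)$ belongs to $m$. By Zorn's lemma we may choose $m$ with $x\oR m$, and then this formula belongs to $T(x)$ and hence to $z$. By compactness there is $m'$ with $z\oR m'$ that contains $T(x)$ and all $\oB\psi\in m$. Then $m'\in K$ and $m\oR m'$. Maximality gives $m'\oR m$, and so $z\oR m$.

The axioms of $\Lambda$ and compactness yield a point $y\in K\cap B$ with $mRy$. Thus $zRy$ for all $z\in K$. This property of $y\in K\cap B$ refers only to $T(x)$, so we can choose such a point $s(x)$ as a function of $T(x)$. We have $xRs(x)$ and $T(s(x))=T(x)$, whence $ss=s$. If $xRx'$, then $T(x')\sbq T(x)\sbq s(x)$, and therefore $s(x)Rs(x')$.

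(2) Consider the set
\[
\{\chi\mid\square\chi\in v\}\cup\{\Di\vp\mid\vp\in w\}\cup\{\neg\alpha\mid\alpha\notin w\text{ is solid}\}\cup\{\neg\delta\mid\delta\text{ is negligible}\}.
\]
If it is inconsistent, then $\Lambda\vdash\chi\to(\Di\vp\wedge\neg\alpha\to\delta)$ for some $\chi,\vp,\alpha,\delta$ of the indicated kinds. So $\square(\Di\vp\wedge\neg\alpha\to\delta)\in v$. Also $\Di(\vp\wedge\neg\alpha)\in v$, as $vRw$. The conjunction of these two formulas is negligible, contrary to $v\in B$. Hence the set extends to a point $u$. By construction $u\in B$, $vRuRw$ and $T(u)=T(w)$.
\end{proof}

\begin{propo}\label{finite}
A formula $\vp\notin\DP$ is refuted in a P-frame, and a formula $\vp\notin\DPN$ is refuted in a PN-frame. In both cases at most $(2^n+1)^3$ points suffice, where $n$ is the number of subformulas of $\vp$.
\end{propo}

\begin{proof}
For $x\in W$ let $[x]$ be the set of subformulas of $\vp$ belonging to $x$. For two such sets put $\tau\prec\tau'$ if $\square\psi\in\tau$ implies $\psi,\square\psi\in\tau'$. Add a new element $*$, with $*\prec*$ and $*\prec\tau$ for all $\tau$. The relation $\prec$ is transitive, and $xRy$ implies $[x]\prec[y]$. On tuples we use $\prec$ coordinatewise.

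For $\DPN$ take the frame of all triples
\[
([u],[w],[s(w)]),\qquad(*,[w],[s(w)]),\qquad(*,*,[s(w)]),\qquad(*,*,*),
\]
where $w\in W$, and in triples of the first kind $u\in B$, $uRw$, $s(u)=s(w)$. Define
\[
s'(\gamma,\tau,\sigma):=(\sigma,\sigma,\sigma),\qquad b'(\gamma,\tau,\sigma):=(\gamma,\gamma,\sigma).
\]
The frame is closed under these maps, because $s(W)\sbq B$ and the points of $B$ are reflexive. Every triple satisfies $\gamma\prec\gamma\prec\tau\prec\sigma\prec\sigma$. So we have a PN-frame with the root $(*,*,*)$.

Make a variable true at the triples whose middle coordinate contains it. The triples with $\tau\ne*$ form a generated subframe. We claim that at such a triple a subformula of $\vp$ is true iff it belongs to $\tau$. The only step of the induction that needs an argument is the one for $\square\psi\notin\tau=[w]$. Choose $w'$ with $wRw'$ and $\psi\notin w'$. A triple $(*,[w],[s(w)])$ sees $(*,[w'],[s(w')])$. For a triple $([u],[w],[s(w)])$ we have $uRw'$, so Lemma \ref{canon}(2) gives $u'\in B$ with $uRu'Rw'$ and $s(u')=s(w')$. Then this triple sees $([u'],[w'],[s(w')])$. The claim follows, and $\vp$ is refuted.

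For $\DP$ take the pairs $([w],[s(w)])$ and $(*,*)$, with $s'(\tau,\sigma):=(\sigma,\sigma)$. The same argument applies, without Lemma \ref{canon}(2).
\end{proof}

\section{d-morphisms onto P-frames and PN-frames}

We shall map a space $\RR\times Y$ onto a P-frame in two stages. First we pull back a map from $\RR$ onto the image of $s$. Then we insert the other points of the frame along selected lines $\RR\times\{y\}$.

Let $F=(W,R)$ be a P-frame. Its subframe $S:=s(W)$ is reflexive and rooted. Fix a surjective d-morphism $h:\RR\to S$; it exists by Lemma \ref{line}. For $w\in W$ put
\[
Z_w:=\{t\in\RR\mid h(t)Rw\}.
\]
The set $Z_w$ is closed and nonempty, it contains $h^{-1}(w)$, and $vRw$ implies $Z_v\sbq Z_w$. The open $\ve$-neighbourhood of $Z\sbq\RR$ is denoted by $O_\ve(Z)$.

\begin{defi}
A \emph{lifting} of $h$ is a d-morphism $k:\RR\to F$ such that $s(k(t))\sim h(t)$ for all $t$.
\end{defi}

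A lifting satisfies $k(t)Rh(t)$. Hence it takes a value in the root cluster, and by (back) it is surjective. In the next proof the clusters are removed one by one, like beat points of a finite space \cite{Stong}. To put a cluster back we choose a set with a prescribed derived set, a device also used in \cite{GH}.

\begin{lem}[Lifting lemma]\label{lift}
(1) For every $\ve>0$ there is a lifting $k$ with $k^{-1}(w)\sbq O_\ve(Z_w)$ for all $w\in W$.

(2) If an open interval $I$ meets $h^{-1}(s(w))$, then $w\in k(I)$ for some lifting $k$.
\end{lem}

\begin{proof}
The set $\hat S:=\{w\mid w\sim s(w)\}$ is a union of clusters. We use induction on $|W-\hat S|$.

Suppose $W=\hat S$. For $\sigma\in S$ the set $h^{-1}(\sigma)\sbq\RR$ is dense-in-itself, so it can be partitioned into dense subsets indexed by the points $w\in s^{-1}(\sigma)$. Take these as the fibres $k^{-1}(w)$. Then $\dd k^{-1}(w)=\dd h^{-1}(s(w))$ and $k(t)\sim h(t)$. So $k$ is a lifting, and it satisfies (1) and (2).

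Otherwise let $C$ be maximal among the clusters outside $\hat S$. Fix $c\in C$ and put $\sigma:=s(c)$. If $cRv$ and $v\notin C$, then $v\in\hat S$, so $\sigma Rs(v)\sim v$. Together with $cR\sigma$ this gives
\begin{equation}\label{beat}
cRv\iff\sigma Rv\qquad\text{for all }v\notin C.
\end{equation}
The subframe $W-C$ is a P-frame with the same $S$. Let $k'$ be a lifting of $h$ to this subframe, and put
\[
Z:=\{t\mid k'(t)Rc\},\qquad A:=\{t\mid k'(t)\sim\sigma\}.
\]
The set $Z$ is closed, $A$ is a difference of two closed sets, and $A\cup Z\sbq\dd A$. Also $A\cap Z=\emp$, since $c\notin\hat S$.

A \emph{piece} will mean a singleton in $A$ if $C$ is degenerate, and a Cantor set contained and nowhere dense in $A$ otherwise. Since $A$ is locally compact and dense-in-itself, every open set meeting $A$ contains a piece disjoint from finitely many given pieces. Fix $\eta>0$. For each $n\ge1$ cover $Z\cap[-n,n]$ by finitely many open intervals of length less than $\eta/n$, each meeting $Z$. Choose a piece in each interval, disjoint from those chosen before. The family of chosen pieces is locally finite in $\RR-Z$, and every neighbourhood of a point of $Z$ contains one of them. Their union $T$ is closed and nowhere dense in $A$, and $T\sbq O_\eta(Z)$.

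Put $k:=k'$ outside $T$. Map every chosen piece onto $C$ so that all fibres are dense in the piece. For $w\in C$ both $\dd k^{-1}(w)$ and $k^{-1}(R^{-1}(w))$ equal $Z$ if $C$ is degenerate, and $Z\cup T$ otherwise.

Let $v\notin C$. The set $k^{-1}(v)=k'^{-1}(v)-T$ is dense in $k'^{-1}(v)$. Indeed, either $k'^{-1}(v)$ misses $A$, or $v\sim\sigma$ and it is a dense subset of $A$. Hence, using (\ref{beat}),
\[
\dd k^{-1}(v)=\dd k'^{-1}(v)=\{t\mid k'(t)Rv\}=\{t\mid k(t)Rv\}.
\]
For $t\in T$ we have $s(k(t))\sim\sigma\sim s(k'(t))$. Thus $k$ is a lifting.

To obtain (1), choose $k'$ for $\ve/2$ and let $\eta=\ve/2$. Then $Z\sbq O_{\ve/2}(Z_c)$, so $T\sbq O_\ve(Z_c)$.

To obtain (2) for $w\notin C$, choose $k'$ with $w\in k'(I)$ and use the density just proved. If $w\in C$, take any $k'$ and a point $t\in I$ with $h(t)=s(w)\sim\sigma$. Then $k'(t)R\sigma$, so $I$ meets $A$. Begin the construction with one extra piece inside $I$. This does not affect the proof that $k$ is a lifting.
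\end{proof}

\begin{lem}\label{union}
Let $Y_1,Y_2,\dots$ be disjoint closed sets with a dense union in a nonempty space $Y$. Let $f_n:\RR\times Y_n\to F$ be d-morphisms such that
\[
f_n(t,y)=w\quad\text{implies}\quad wRh(t)\ \text{ and }\ t\in O_{1/n}(Z_w).
\]
Put $f(t,y):=f_n(t,y)$ for $y\in Y_n$, and $f(t,y):=h(t)$ for all other $y$. Then $f$ is a d-morphism from $\RR\times Y$ onto $F$.
\end{lem}

\begin{proof}
Fix $w\in W$. Since $f_n(t,y)Rh(t)$, we have $Z_w\times Y_n\sbq f_n^{-1}(R^{-1}(w))=\dd f_n^{-1}(w)$. Therefore
\begin{equation}\label{fibre}
f^{-1}(R^{-1}(w))=(Z_w\times Y)\cup\bigcup_n\dd f_n^{-1}(w).
\end{equation}
The closed set $\dd f^{-1}(w)$ contains all the sets $\dd f_n^{-1}(w)$, so by density it contains $Z_w\times Y$ as well. In particular $f^{-1}(w)\ne\emp$.

Conversely, let $(t,y)\in\dd f^{-1}(w)$ and $t\notin Z_w$. Some neighbourhood $I$ of $t$ misses $O_{1/m}(Z_w)$ for some $m$. Inside $I\times Y$ the fibre $f^{-1}(w)$ is covered by the sets $f_n^{-1}(w)$ with $n<m$. So $(t,y)$ is a limit point of one of them, and it belongs to the set (\ref{fibre}).
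\end{proof}

\begin{propo}\label{ontoP}
If $Y$ is nonempty and separable, then every P-frame is a d-morphic image of $\RR\times Y$.
\end{propo}

\begin{proof}
Take sets $Y_n$ with at most one point each, and put $f_n(t,y):=k_n(t)$, where $k_n$ is given by Lemma \ref{lift}(1) for $\ve=1/n$.
\end{proof}

In a nonseparable reflexive space we replace the singletons by balls surrounded by isolated points.

\begin{lem}\label{ball}
Let $G$ be an infinite-dimensional reflexive space with the weak topology and let $K$ be its closed unit ball. There are disjoint sets $D_j\sbq G-K$, $j\in\omega$, such that $\dd D_j=\dd D=K$ for all $j$, where $D:=\bigcup_jD_j$.
\end{lem}

\begin{proof}
Take a Markushevich basis of $G$, of cardinality $\lambda$, and a dense set $Q\sbq K$ of cardinality at most $\lambda$. Let $(x_i,j_i)_{i<\lambda}$ list the elements of $Q\times\omega$, each infinitely often. By recursion choose distinct indices $\xi_i$ so that the points $y_i:=x_i+3e_{\xi_i}$ are distinct; at each step fewer than $\lambda$ indices are excluded. Put $D_j:=\{y_i\mid j_i=j\}$. We have $\|y_i\|\ge2$.

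By (M2), every neighbourhood of $0$ contains $y_i-x_i$ for all but finitely many $i$. Hence $Q\sbq\dd D_j$, and so $K\sbq\dd D_j$. If $y\notin K$, there is a neighbourhood $U$ of $0$ with $(y+U)\cap(K+U)=\emp$. Then $y+U$ contains only finitely many $y_i$, so $y\notin\dd D$.
\end{proof}

\begin{propo}\label{ontoPN}
Every PN-frame is a d-morphic image of every infinite-dimensional reflexive space with the weak topology.
\end{propo}

\begin{proof}
Write the space as $\RR\times Y$ with $Y=\RR\times G$, and take $K,D_j,D\sbq G$ from Lemma \ref{ball}. The set $H:=K\cup D$ is closed, and the points of $D$ are isolated in it. Let $q_1,q_2,\dots$ enumerate $\QQ$ without repetitions. The sets $Y_n:=\{q_n\}\times nH$ are disjoint closed copies of $H$. Their union is dense in $Y$, since the balls $nK$ increase to $G$. So it suffices to construct, for a fixed $n$, a map $f_n:\RR\times H\to F$ as required in Lemma \ref{union}.

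The subframe $B:=b(W)$ is reflexive and contains $S$, so it is a P-frame with the same $S$. By Lemma \ref{lift}(1), $h$ has a lifting $g:\RR\to B$ such that $t\in O_{1/n}(Z_{g(t)})$ for all $t$. We claim that there are d-morphisms $l_j:\RR\to F$, $j\in\omega$, with the following properties:
\begin{enumerate}
\item[(i)] $g(t)\,R\,l_j(t)\,R\,h(t)$ for all $t$ and $j$;
\item[(ii)] if $g(t)Rw$ and $I$ is a neighbourhood of $t$, then $w\in l_j(I)$ for some $j$.
\end{enumerate}

To prove this, consider
\[
F^+:=\{(u,w)\in B\times W\mid uRw,\ s(u)=s(w)\}
\]
with the coordinatewise relation. It is a P-frame with the root $(r,r)$ and the map $s^+(u,w):=(u,s(u))$. The second projection $F^+\to F$ is a p-morphism: if $(u,w)\in F^+$ and $wRw'$, then $u=b(u)Rb(w')$, so $(u,w)$ sees $(b(w'),w')\in F^+$. The first projection is an isomorphism from $s^+(F^+)$ onto $B$. Hence $g^+(t):=(g(t),s(g(t)))$ is a d-morphism onto $s^+(F^+)$.

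Let $t\mapsto(k(t),l(t))$ be any lifting of $g^+$ to $F^+$. Then $l$ is a d-morphism and $k(t)\sim g(t)$. Thus $g(t)Rl(t)$ and $l(t)Rs(l(t))=s(k(t))\sim s(g(t))\sim h(t)$, which is (i). Now let $g(t)Rw$ and let $I\ni t$ be an open interval with rational ends. Since $g(t)Rb(w)$, the map $g$ takes the value $b(w)$ on $I$. So $g^+$ takes the value $s^+(b(w),w)$ there. By Lemma \ref{lift}(2), some lifting of $g^+$ takes the value $(b(w),w)$ on $I$. There are countably many pairs $(I,w)$, so the claim follows.

Put
\[
f_n(t,y):=\begin{cases}g(t)&\text{if }y\in K,\\ l_j(t)&\text{if }y\in D_j.\end{cases}
\]
For $y\in D$ the line $\RR\times\{y\}$ is open in $\RR\times H$, so (forth) and (back) hold on it. Let $y\in K$. As $g(t)$ is reflexive, $g(I)\sbq R(g(t))$ for some neighbourhood $I$ of $t$. Then $f_n(I\times H)\sbq R(g(t))$ by (i), which gives (forth) at $(t,y)$. Condition (back) follows from (ii), because $y\in\dd D_j$ for all $j$. Finally, if $f_n(t,y)=w$, then $g(t)RwRh(t)$, and so $t\in O_{1/n}(Z_{g(t)})\sbq O_{1/n}(Z_w)$.
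\end{proof}

\section{Cylinders and small sets}

In this section we identify the truth sets of solid and negligible formulas and verify the axioms of Definition \ref{axioms}.

For a set $\Phi$ of continuous functionals on a weak space $E$, let $N_\Phi$ be the intersection of their kernels.

\begin{defi}
A \emph{cylinder} is a closed set $Z\sbq E$ such that $Z+N_\Phi=Z$ for some countable $\Phi$. The space $E$ is \emph{wide} if $N_\Phi\ne\{0\}$ for every countable $\Phi$.
\end{defi}

Finite unions and intersections of cylinders are cylinders. In $\RR^I$ every continuous functional depends on finitely many coordinates. So there we may always let $\Phi$ consist of coordinates, and every cylinder is a zero-set.

The next lemma is a form of known theorems on closures of unions of $G_\delta$-sets, which go back to Efimov for products and to Uspenskii for groups; cf.\ \cite[Chapter 5]{AT}. We include the short proof.

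\begin{lem}\label{cyl}
Let $E$ be $\RR^I$ or a $\sigma$-compact weak space. If $Z$ is a cylinder and $U$ is open, then $\cl(Z\cap U)$ is a cylinder.
\end{lem}

\begin{proof}
Put $A:=Z\cap U$. For every $x\in A$ there is a countable $\Phi_x$ with $x+N_{\Phi_x}\sbq A$. Write $E=\bigcup_nK_n$, where $K_n=E$ in the product case and the $K_n$ are compact in the other case.

Start with $\Phi_0=\emp$. Given a countable $\Phi_j$, choose a countable $Q_j\sbq A$ such that for every $n$ the image of $Q_j\cap K_n$ in $\RR^{\Phi_j}$ is dense in the image of $A\cap K_n$. Put $\Phi_{j+1}:=\Phi_j\cup\bigcup_{x\in Q_j}\Phi_x$. Let $\Phi$ and $Q$ be the unions of these sequences, and let $\pi:E\to\RR^\Phi$ be the natural map. Then $Q+N_\Phi\sbq A$, and $\pi(Q\cap K_n)$ is dense in $\pi(A\cap K_n)$.

It remains to show that the cylinder $\cl(Q+N_\Phi)$ contains $A$. In the product case $\pi$ is open, so this cylinder equals $\pi^{-1}(\cl\pi(Q))\supseteq A$. In the other case $\pi(\cl(Q\cap K_n))$ is compact, so it contains $\pi(A\cap K_n)$. Thus $A\sbq\cl Q+N_\Phi\sbq\cl(Q+N_\Phi)$.
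\end{proof}

\begin{propo}\label{soundP}
In a space $E$ as in Lemma \ref{cyl}, the truth set of every solid formula is a cylinder. If $E$ is wide, then $\DP\sbq\Ld(E)$.
\end{propo}

\begin{proof}
The first claim follows by induction. In a wide space a cylinder $Z$ contains a line through each of its points, so $\dd Z=Z$.
\end{proof}

For the rest of this section, $E$ is a nonseparable reflexive space with the weak topology, and $(e_\xi,e_\xi^*)_{\xi\in\Gamma}$ is a Markushevich basis. The set $\Gamma$ is uncountable. By (M2), for a countable $\Phi$ we have $e_\xi\in N_\Phi$ for all but countably many $\xi$. So $E$ is wide.

We define \emph{null} subsets of $\Gamma^m$ by induction. A subset of the singleton $\Gamma^0$ is null if it is empty. A set $T\sbq\Gamma^{m+1}$ is null if its section $T_\xi:=\{\bar\eta\mid(\xi,\bar\eta)\in T\}$ is null for all but countably many $\xi$. Null sets form a $\sigma$-ideal, and $\Gamma_0^m$ is not null for an uncountable $\Gamma_0\sbq\Gamma$. Induction on $k$ gives the Fubini property:
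\[
T\sbq\Gamma^{k+m}\text{ is null}\iff\{\bar\xi\in\Gamma^k\mid T_{\bar\xi}\text{ is not null}\}\text{ is null}.
\]

\begin{defi}
A set $A\sbq E$ is \emph{$m$-small} if
\[
\supp_mA:=\{(\xi_1,\dots,\xi_m)\mid\exists x\in A\ \forall i\ e^*_{\xi_i}(x)\ne0\}
\]
is null. It is \emph{locally $m$-small} if each point of $A$ has a neighbourhood $U$ such that $A\cap U$ is $m$-small.
\end{defi}

Only the empty set is $0$-small.

\begin{lem}\label{small}
(1) The $m$-small sets form a $\sigma$-ideal closed under taking closures. They are $(m+1)$-small.

(2) Discrete sets are locally $1$-small.

(3) If $Z$ is a cylinder and $M$ is locally $m$-small, then $M\cap Z$ is nowhere dense in $Z$.
\end{lem}

\begin{proof}
(1) The operation $\supp_m$ preserves unions. Moreover $\supp_m\cl A=\supp_mA$ and $\supp_{m+1}A\sbq\supp_mA\times\Gamma$.

(2) Singletons are $1$-small by (M1).

(3) Otherwise $M\cap Z$ is dense in a nonempty set $Z\cap U$ with $U$ open. Shrinking $U$ around a point of $M\cap Z$, we may assume that $M\cap U$ is $m$-small. By (1) so is $Z\cap U$. But $Z\cap U$ contains a set $x+N_\Phi$ with a countable $\Phi$. The set $\Gamma_0:=\{\xi\mid e_\xi\in N_\Phi,\ e_\xi^*(x)=0\}$ is uncountable. The points $x+e_{\xi_1}+\dots+e_{\xi_m}$ show that $\Gamma_0^m\sbq\supp_m(Z\cap U)$, a contradiction.
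\end{proof}

\begin{lem}\label{cover}
A $\sigma$-compact set covered by $k$ locally $m$-small sets is $km$-small.
\end{lem}

\begin{proof}
Let $\Delta A$ be the set of $x\in A$ such that $A\cap U$ is not $m$-small for any neighbourhood $U$ of $x$. It is closed in $A$, and $\Delta(A\cap U)=\Delta A\cap U$ for open $U$. We prove two claims.

\smallskip
(a) \emph{If $A$ is covered by locally $m$-small sets $M_1,\dots,M_k$, then $\Delta^kA=\emp$.}

We use induction on $k$; the case $k=0$ is trivial. Let $x\in A$, say $x\in M_1$. Choose an open $U\ni x$ such that $N:=\cl(M_1\cap U)$ is $m$-small. The set $A\cap(U-N)$ is covered by $M_2,\dots,M_k$, so $\Delta^{k-1}A\cap(U-N)=\emp$. Thus $\Delta^{k-1}A\cap U\sbq N$, and $x\notin\Delta^kA$.

\smallskip
(b) \emph{If $K$ is compact and $\Delta K$ is $j$-small, then $K$ is $(j+m)$-small.}

Let $\bar\xi\in\Gamma^j-\supp_j\Delta K$. The compact set
\[
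K_n:=\{x\in K\mid |e^*_{\xi_i}(x)|\ge1/n\text{ for }i=1,\dots,j\}
\]
misses $\Delta K$. So it is covered by finitely many $m$-small sets, and it is $m$-small. The section of $\supp_{j+m}K$ at $\bar\xi$ equals $\bigcup_n\supp_mK_n$, which is null. Now apply the Fubini property.

\smallskip
For a compact set the lemma follows from (a) and $k$ applications of (b). Lemma \ref{small}(1) extends it to $\sigma$-compact sets.
\end{proof}

\begin{propo}\label{soundPN}
$\DPN\sbq\Ld(E)$.
\end{propo}

\begin{proof}
First note that the complement of a cylinder $Z=Z+N_\Phi$ is $\sigma$-compact. Indeed, let $\pi:E\to\RR^\Phi$ be the natural map and let $K$ be compact. Then $K-Z=K-\pi^{-1}(\pi(K\cap Z))$. The set $\pi(K\cap Z)$ is compact in a metrizable space, so $K-Z$ is an $F_\sigma$-set in $K$.

Fix a valuation. We show by induction that the truth set of a negligible formula is covered, for some $m\ge1$, by finitely many locally $m$-small sets. Lemma \ref{small}(1),(2) settles the cases of $\bot$, $\vp\wedge\neg\Di\vp$ and disjunction. Consider
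\[
\delta'=\Di(\vp\wedge\neg\alpha)\wedge\square(\Di\vp\wedge\neg\alpha\to\delta),
\]
where $|\delta|$ is covered by $k$ locally $m$-small sets. Put $A:=|\vp|$ and $Z:=|\alpha|$; the latter is a cylinder. A point $x\in|\delta'|$ has a cozero neighbourhood $U$ with
\[
(\dd A\cap U)-Z\sbq|\delta|\cup\{x\}.
\]
The set $(\cl A\cap U)-Z$ is $\sigma$-compact. It is covered by $|\delta|$ and the two discrete sets $\{x\}$ and $A-\dd A$. By Lemma \ref{cover} it is $(k+2)m$-small, and so is its closure. This closure contains $U\cap\dd(A-Z)\supseteq U\cap|\delta'|$. Hence $|\delta'|$ is locally $(k+2)m$-small, which completes the induction.

Now let $\alpha$ be solid, $\delta$ negligible and $Z:=|\alpha|$. By Lemma \ref{small}(3) the set $Z-|\delta|$ is dense in $Z$. So $\dd(Z-|\delta|)=\dd Z=Z$, and $\alpha\to\Di(\alpha\wedge\neg\delta)$ is true everywhere.
\end{proof}

\section{The d-logics of weak topologies}

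We can now prove the main theorem.

\begin{theorem}\label{main}
Let $E$ be a reflexive Banach space with the weak topology, $\dim E\ge2$. Then $\Ld(E)=\DG$ if $E$ is separable, and $\Ld(E)=\DPN$ otherwise.
\end{theorem}

\begin{proof}
The separable case is contained in Corollary \ref{l2}. In the other case Propositions \ref{soundPN}, \ref{ontoPN} and \ref{finite}, with Lemma \ref{dmor}, give
\begin{equation}\label{chain}
\DPN\sbq\Ld(E)\sbq\bigcap\{\mathbf L(F)\mid F\text{ is a PN-frame}\}\sbq\DPN.\qedhere
\end{equation}
\end{proof}

To treat other weak spaces we use a formula saying that the boundary of a regular closed set is locally the derived set of a set disjoint from it. Put
\[
\beta:=\oD\,\oB p\wedge\neg\oB\,\oD\,\oB p,\qquad
\Theta(\chi):=\beta\wedge\oB\bigl(\beta\leftrightarrow\Di(\chi\wedge\neg\beta)\bigr).
\]

\begin{lem}\label{theta}
Let $E$ be a weak space.
\begin{enumerate}
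\item If $\Theta(q)$ is satisfiable in $E$ and $E$ is Lindel\"of, then $E$ is separable.
\item If $\Theta(\oD\,\oB q\wedge\oD\,\oB q')$ is satisfiable in $E$, then $E$ is z-separable.
\end{enumerate}
\end{lem}

\begin{proof}
A Hamel basis $I$ of the dual embeds $E$ in $\RR^I$ as a dense subspace. For an open $U\sbq\RR^I$ the closure of $E\cap U$ in $E$ is $E\cap\cl U$. So by Lemma \ref{cyl} the closure of every open subset of $E$ is a zero-set.

Suppose $\Theta(\chi)$ holds at $x$. Put $P:=|\oD\,\oB p|$. Then $|\beta|$ is the boundary $\partial P=P\cap\cl(E-P)$, which is a zero-set. Take a convex cozero neighbourhood $U$ of $x$ in which $\partial P$ coincides with $\dd(|\chi|-\partial P)$. The cozero set $U-\partial P$ is a countable union of zero-sets $Z_n$. Put $D_n:=|\chi|\cap Z_n$ and $D:=\bigcup_nD_n$. Then $\dd D_n\sbq Z_n\cap\partial P=\emp$, and $U\cap\partial P\sbq\cl D$.

Since $x\in\partial P$ and $P$ is the closure of an open set, there are points $a$, $a+e$ and a neighbourhood $V$ of $0$ such that $a+V\sbq U\cap P$ and $a+e+V\sbq U-P$. For each $v\in V$ the segment from $a+v$ to $a+e+v$ meets $U\cap\partial P$. Hence $V$ lies in the closure of $\{y-a+te\mid y\in D,\ t\in\QQ\}$. As $V$ is absorbing, the closed discrete sets
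\[
\{m(y-a+te)\mid y\in D_n\}\qquad(m\ge1\text{ an integer},\ n\in\omega,\ t\in\QQ)
\]
have a dense union. In case (1) they are countable. In case (2) they are zero-sets, since $|\chi|$ is one.
\end{proof}

\begin{theorem}\label{criterion}
A weak space of dimension at least $2$ has the d-logic $\DG$ iff it is z-separable.
\end{theorem}

\begin{proof}
By Corollary \ref{l2} and Lemma \ref{theta}(2), it suffices to show that the formula in that lemma is $\DG$-consistent. We satisfy it at the origin of $\RR^2$. Let $|p|$ be the open upper half-plane, so that $|\beta|$ is the horizontal axis. This axis is the derived set of $D:=\{(k2^{-n},2^{-n})\mid k\in\mathbf Z,\ n\in\omega\}$. At each point $(k2^{-n},2^{-n})$ take two open discs of radius $2^{-n}/10$, touching at this point from the left and from the right. Let $|q|$ be the union of the left discs and $|q'|$ the union of the right discs. Outside the axis, $\cl|q|\cap\cl|q'|$ equals $D$, as required.
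\end{proof}

\begin{rem}
Reflexivity cannot be omitted in Theorem \ref{main}, because the nonseparable space $\ell_1([0,1])$ is weakly z-separable. Regard its elements as atomic measures. Fix nonzero rationals $a_1,\dots,a_n$ and disjoint closed intervals $J_1,\dots,J_n\sbq[0,1]$ with rational ends. The measures with exactly $n$ atoms, of masses $a_i$ at points $t_i\in J_i$, form a weakly discrete set. It is a zero-set, since its image under the weakly continuous injection $\mu\mapsto(\int t^k\,d\mu)_{k\in\omega}$ into $\RR^\omega$ is compact. These countably many sets have a norm dense union.
\end{rem}

\begin{theorem}\label{dual}
(1) $\Ld(\RR^\kappa)=\DP$ whenever $\aleph_1\le\kappa\le2^{\aleph_0}$.

(2) Let $E$ be a Banach space, $\dim E\ge2$, and let $E^*$ carry the weak$^*$ topology. If $E$ is separable, then $\Ld(E^*)=\DG$. Otherwise $\Ld(E^*)\supseteq\DP$, with equality iff $E^*$ is weak$^*$ separable.
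\end{theorem}

\begin{proof}
Let $X$ be a wide separable weak space that is $\sigma$-compact or a power of $\RR$. Then $X=\RR\times Y$ with a separable $Y$. Propositions \ref{soundP}, \ref{ontoP} and \ref{finite} give
\begin{equation}\label{chainP}
\DP\sbq\Ld(X)\sbq\bigcap\{\mathbf L(F)\mid F\text{ is a P-frame}\}\sbq\DP.
\end{equation}
This proves (1), since $\RR^\kappa$ is separable for $\kappa\le2^{\aleph_0}$ by the Hewitt--Marczewski--Pondiczery theorem.

If $E$ is separable, then $E^*$ is a countable union of metrizable compact sets and its points are zero-sets. So Corollary \ref{l2} applies. If $E$ is not separable, then $E^*$ is wide by the Hahn--Banach theorem. Hence $\Ld(E^*)\supseteq\DP$, and (\ref{chainP}) gives equality when $E^*$ is separable.

For the converse, by Lemma \ref{theta}(1) it is enough to show that $\neg\Theta(q)\notin\DP$. Take a frame with a reflexive root $r$, two incomparable reflexive maximal points $a,a'$, and a fourth point $w$ with $R(w)=\{a\}$. It is a P-frame, where $s$ sends $w$ to $a$ and fixes the other points. If $|p|=\{a\}$ and $|q|=\{w\}$, then $|\beta|=\{r\}$ and $\Theta(q)$ holds at $r$. Now use (\ref{chainP}).
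\end{proof}

\begin{coro}
The formula $\neg\Theta(q)$ is valid in $\ell_\infty(\omega_2)$ with the weak$^*$ topology iff the continuum hypothesis holds.
\end{coro}

\begin{proof}
By the previous proof, the formula is valid iff $\ell_\infty(\omega_2)=\ell_1(\omega_2)^*$ is not weak$^*$ separable. If $\aleph_2\le2^{\aleph_0}$, its unit ball $[-1,1]^{\omega_2}$ is separable, and so is the whole space. Conversely, a countable dense set separates the elements of $\omega_2$, which gives $\aleph_2\le2^{\aleph_0}$.
\end{proof}

\begin{theorem}\label{props}
$\DG\subsetneq\DP\subsetneq\DPN$. The logics $\DP$ and $\DPN$ have the finite model property and are decidable. No logic $\Lambda$ with $\DP\sbq\Lambda\sbq\DPN$ is finitely axiomatizable.
\end{theorem}

\begin{proof}
The finite model property is contained in (\ref{chain}) and (\ref{chainP}). Decidability then follows from the bound in Proposition \ref{finite}. The formula $\neg\Theta(q)$ is not in $\DP$, but it is in $\DPN$ by Theorem \ref{main} and Lemma \ref{theta}(1), since a weakly separable Banach space is separable. Lemma \ref{soundG} and Theorem \ref{dual}(1) give $\DG\sbq\DP$. This inclusion is strict by the last claim of the theorem, which we now prove.

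Let $F_n$ consist of an irreflexive root $r$ and the levels $\{x_i,y_i\}$, $0\le i\le n$. A point of level $i$ sees exactly itself and all points of the levels $j<i$. Put $|p_i|:=R(x_i)$, $|q_i|:=R(y_i)$, and define solid formulas by
\[
\alpha_0:=\top,\qquad\alpha_{i+1}:=\oD(\alpha_i\wedge\oB p_i)\wedge\oD(\alpha_i\wedge\oB q_i).
\]
By induction, $\alpha_i$ holds exactly at $r$ and on the levels $j\ge i$. So $\alpha_{n+1}\to\Di\alpha_{n+1}$ fails at $r$, and no $F_n$ validates $\DP$. It remains to show that each $\vp\in\DPN$ is valid in $F_n$ for all large $n$.

Let $\vp$ have $m$ subformulas and be refuted in a model over $F_n$, where $n\ge2m+2$. The set of subformulas $\square\psi$ of $\vp$ true at $x_i$ decreases as $i$ grows. So for some $i$ it is the same at $x_{i-1}$ and at $x_{i+1}$, and therefore also at $x_i$ and at $y_i$. Let $x_i$ and $y_i$ see each other. As both are reflexive, the truth values of the subformulas of $\vp$ do not change.

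Next add a reflexive point $r'$ seeing all the old points, and a reflexive root $r''$ below it. Let $s$ send $r'$, $r$ and the levels $j>i$ to $x_i$ and fix the other points. Let $b$ send $r$ to $r'$ and fix the other points. We obtain a PN-frame with a generated subframe refuting $\vp$. By (\ref{chain}), $\vp\notin\DPN$.
\end{proof}

\section{Concluding remarks}

\textbf{Metric completeness.} By \cite{GH}, the d-logic of a nonempty dense-in-itself metric space is contained in $\DG$. So neither $\DP$ nor $\DPN$ is the d-logic of a class of metric spaces. In the norm topology all Hilbert spaces of dimension at least $2$ have one d-logic, whereas in the weak topology they have exactly two.

\smallskip
\textbf{Open questions.}

1. Theorem \ref{dual} gives only a lower bound for duals that are not weak$^*$ separable. Does the d-logic of $\ell_\infty(\kappa)$ with the weak$^*$ topology depend on $\kappa>2^{\aleph_0}$?

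2. How many d-logics arise from weak topologies of nonreflexive Banach spaces? Our soundness proof for $\DPN$ uses $\sigma$-compactness in an essential way.

3. Proposition \ref{finite} places the satisfiability problems for $\DP$ and $\DPN$ in NEXPTIME. Do they belong to PSPACE?

\end{document}
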